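\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\bap}{\bar{\partial}}
\newcommand{\so}{\sqrt{-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wM}{\widetilde M}
\newcommand{\ag}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\bj}{\bar{j}}
\newcommand{\bl}{\bar{l}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Complete LCK manifolds with constant holomorphic sectional curvature]{Complete locally conformal K\"ahler manifolds with constant holomorphic sectional curvature}
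\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify complete locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature, in every dimension and for every value of the constant. If the metric is not K\"ahler, the constant is zero and the universal cover belongs to one of three explicit families. Two of them depend on an entire function and the third consists of affine quadrics. Finite volume forces the metric to be K\"ahler. We also prove that a compact locally conformal K\"ahler manifold with pointwise constant holomorphic sectional curvature is a complex space form, and that this fails for orbifolds.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the holomorphic sectional curvature of locally conformal K\"ahler (LCK) metrics. If $R$ is the curvature of the Chern connection of a Hermitian manifold $(M,\om)$, this is the function
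$$H(X)=R(X,\bar X,X,\bar X)/|X|^4,\qquad 0\neq X\in T^{1,0}M.$$
It is called pointwise constant if it depends only on the base point of $X$. All our manifolds are connected and have complex dimension $n\geq 2$. A complete K\"ahler manifold with pointwise constant $H$ is a complex space form, that is, a quotient of $\CP^n$, $\C^n$ or $\mathbb B^n$.

Compact Hermitian surfaces with constant $H$ are K\"ahler by the work of Balas-Gauduchon \cite{BG} and Apostolov-Davidov-Mu\v skarov \cite{ADM}. In any dimension, Chen-Chen-Nie \cite[Theorem 1.1]{CCN} proved that a compact LCK manifold with constant $H\leq 0$ is K\"ahler. Huang-Wan \cite{HW} removed the sign condition (see also \cite{CL}). For a nonzero constant, the recent preprint of Wang-Zheng \cite{WZ} removes the LCK condition too, still for compact manifolds. For the constant zero, compactness cannot simply be replaced by completeness, because \cite[Example 3.9]{CCN} is a complete non-K\"ahler LCK metric on $\C^n$ with $H=0$. This raises the question of what the theorem of Chen-Chen-Nie becomes for complete metrics.

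We answer this question in full. Let $Z:N\to\C^{n+1}\setminus\{0\}$ be a holomorphic map whose projectivization $[Z]:N\to\CP^n$ is a local biholomorphism. It defines the Hermitian metric
\begin{equation}\label{omZ}
\om_Z=|Z|^4\,\so\pa\bap\log|Z|^2,
\end{equation}
whose line element is $|Z\wedge dZ|^2$.

\begin{thm}\label{main}
Let $(M,\om)$ be a complete LCK manifold with constant holomorphic sectional curvature $c$. If $\om$ is not K\"ahler, then $c=0$ and the universal cover is holomorphically isometric to one of the following:
\begin{itemize}
\item[(I)] $\C\times\C^{n-1}$ with the metric $\om_Z$, where $Z(t,w)=(y_0(t),y_1(t),w)$ and $y_0,y_1$ are entire functions with $y_0y_1'-y_1y_0'=1$;
\item[(II)] a quadric $\{a_0Z_0^2+\dots+a_nZ_n^2=1\}\subset\C^{n+1}$ with the metric $\om_Z$, where all $a_i\geq0$ and at least three of them are positive;
\item[(III)] $\C\times\C^{n-1}$ with the metric $|dt|^2+|e^{\psi(t)}|^2|dw|^2$, where $\psi$ is a nonconstant entire function.
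\end{itemize}
Conversely, these metrics are complete, conformally K\"ahler and non-K\"ahler, and have $H=0$. Those in {\rm(III)} are Chern flat. The curvature of those in {\rm(I)} and {\rm(II)} vanishes nowhere.
\end{thm}

The example of \cite{CCN} is the case $(y_0,y_1)=(1,t)$ of (I).

As in \cite{HW} and \cite{CL}, the proof starts from the fact that the K\"ahler metric on the universal cover is Bochner-K\"ahler. The case $c\neq0$ is then a local computation. For $c=0$ the local solutions depend on an arbitrary holomorphic function of $n$ variables, so the problem is a global one. We reduce it to the classification of geodesically complete holomorphic centroaffine hypersurfaces (Theorem \ref{affine}). The key step uses Rad\'o's theorem to determine the times at which a complex geodesic returns to a given fiber of $[Z]$.

It follows that the conclusion of \cite{CCN} and \cite{HW} does hold when compactness is weakened to finite volume.

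\begin{cor}\label{finvol}
A complete LCK manifold of finite volume with constant holomorphic sectional curvature is K\"ahler.
\end{cor}

On surfaces, the LCK hypothesis can be dropped unless the scalar curvature vanishes identically.

\begin{cor}\label{surf}
A complete Hermitian surface with $H=0$ whose Chern scalar curvature is not identically zero is covered by a manifold of type {\rm(I)} or {\rm(II)}.
\end{cor}

Next we keep compactness and weaken constancy. By \cite[Theorem 1.2]{CCN}, a compact LCK manifold with pointwise constant $H\leq0$ is globally conformal K\"ahler. The same paper shows that Schur's lemma fails for complete Hermitian metrics, and asks whether it can fail on a compact manifold. For LCK metrics it cannot.

\begin{thm}\label{schur}
Let $(M,\om)$ be a compact LCK manifold with pointwise constant holomorphic sectional curvature, of arbitrary and possibly changing sign. Then $\om$ is K\"ahler, and $(M,\om)$ is a complex space form.
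\end{thm}

Here the smoothness of $M$ is essential (see Example \ref{exorb}).

\begin{prop}\label{orb}
For every $n\geq2$ the compact orbifold $\mathbb P(1,\dots,1,2)$ of dimension $n$ carries a conformally K\"ahler metric whose holomorphic sectional curvature is pointwise constant but not constant.
\end{prop}

\begin{remk}
The LCK hypothesis cannot be removed from Theorem \ref{main} or Corollary \ref{finvol}, as the Iwasawa manifold shows. Compact Hermitian threefolds with $H=0$ are Chern flat by Chen-Zheng \cite{CZ}, while Qin-Tian \cite{QT} found compact examples with $H=0$ that are not Chern flat in all dimensions $n\geq7$. They also proved that threefolds with constant $H\ne0$ are K\"ahler, without any global assumption. We do not decide whether the LCK hypothesis can be removed from Theorem \ref{schur}.
\end{remk}

Section 2 contains the local identities. Section 3, which involves no Hermitian metric, classifies complete centroaffine hypersurfaces. In Section 4 we prove Theorem \ref{main} and its corollaries. Section 5 treats the pointwise constant case.

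\section{Conformal changes and Bochner-K\"ahler metrics}

\subsection{The associated K\"ahler metric}
Let $(M,\om)$ be LCK, so that $d\om=\theta\wedge\om$ with $d\theta=0$. On the universal cover $\wM$ we have $\theta=df$ and $\om=e^f\om_0$, where $\om_0=\so g_{i\bj}dz^i\wedge d\bar z^j$ is K\"ahler. The metric $\om$ is K\"ahler exactly when $f$ is constant.

We write $\nabla$, $R^0$ and $\ag\,,\rg$ for the connection, the curvature and the Hermitian product (linear in the first argument) of $\om_0$, and put $\Delta=g^{i\bj}\pa_i\pa_{\bj}$. We use $g$ to identify Hermitian forms with endomorphisms of $T^{1,0}\wM$. The Chern connection of $\om$ is $\nabla+\pa f\otimes\mathrm{Id}$, and its curvature is
\begin{equation}\label{conf}
R_{i\bj k\bl}=e^f(R^0_{i\bj k\bl}-f_{i\bj}\,g_{k\bl}).
\end{equation}

The metric $\om_0$ is called Bochner-K\"ahler if there is a Hermitian form $P$ with
\begin{equation}\label{BK}
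R^0(X,\bar Y)U=\ag PX,Y\rg U+\ag PU,Y\rg X+\ag U,Y\rg PX+\ag X,Y\rg PU.
\end{equation}
In that case we put
$$\sigma=\frac{2\tr P}{n+2},\qquad S=P-\frac\sigma2\,g.$$
Then $\tr S=\sigma$, and the Ricci tensor of $\om_0$ is $(n+2)(S+\sigma g)$.

\begin{lem}[cf. \cite{CCN}, \cite{HW}]\label{red}
The metric $\om$ has pointwise constant holomorphic sectional curvature $c$ if and only if $\om_0$ is Bochner-K\"ahler and
\begin{equation}\label{ddf}
f_{i\bj}=4P_{i\bj}-ce^fg_{i\bj}.
\end{equation}
In that case $\lambda=2\sigma+ce^f$ is constant, and
\begin{equation}\label{ddf2}
f_{i\bj}=4(S_{i\bj}+\sigma g_{i\bj})-\lambda g_{i\bj}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{conf}, $H=c$ means that $R^0(X,\bar X,X,\bar X)=4\ag PX,X\rg\ag X,X\rg$, with $P$ defined by \eqref{ddf}. Since $R^0$ has the K\"ahler symmetries, this is equivalent to \eqref{BK}. Equation \eqref{ddf2} is a rewriting of \eqref{ddf}. The Ricci form and $\so\pa\bap f$ are closed, so $d\lambda\wedge\om_0=0$. As $n\geq2$, $\lambda$ is constant.
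\end{proof}

\subsection{Structure equations}
The next lemma gives Bryant's structure equations and characteristic polynomial \cite{Br} in our normalization. We include the proof. Define the $(1,0)$ vector field $\zeta$ by $X\sigma=\ag X,\zeta\rg$.

\begin{lem}\label{struct}
On a Bochner-K\"ahler manifold there is a real function $\nu$ such that
\begin{gather}
(\nabla_XS)U=\ag U,\zeta\rg X,\qquad(\nabla_{\bar Y}S)U=\ag U,Y\rg\zeta,\label{dS}\\
\nabla_{\bar Y}\zeta=0,\qquad\nabla_X\zeta=-(S^2+\sigma S+\nu)X,\qquad X\nu=\ag(S+\sigma)X,\zeta\rg.\label{dz}
\end{gather}
Moreover, the monic polynomial of degree $n+2$
\begin{equation}\label{char}
\chi(t)=\det(t-S)\,\big(t^2+\sigma t+\nu-\ag(t-S)^{-1}\zeta,\zeta\rg\big)
\end{equation}
has constant coefficients.
\end{lem}
\begin{proof}
The tensor $W_{ki\bj}=\nabla_k(S+\sigma g)_{i\bj}$ is symmetric in $k,i$, because the Ricci form is closed. Taking a trace gives $g^{k\bj}\nabla_kP_{i\bj}=(n+\frac12)\sigma_i$. By \eqref{BK} and the contracted Bianchi identity,
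$$(n+2)W_{ki\bj}=g^{m\bl}\nabla_mR^0_{i\bj k\bl}=2W_{ki\bj}+n(\sigma_kg_{i\bj}+\sigma_ig_{k\bj}).$$
This is the first equation in \eqref{dS}. The second is its adjoint.

Since $R^0$ has no $(0,2)$ part, $\ag U,Y'\rg\nabla_{\bar Y}\zeta$ is symmetric in $Y,Y'$. Hence $\nabla_{\bar Y}\zeta=0$. Let $E$ be the Hermitian endomorphism $X\mapsto\nabla_X\zeta+(S^2+\sigma S)X$. By \eqref{BK} and \eqref{dS}, the Ricci identity for $S$ reads $\ag U,Y\rg EX=\ag EU,Y\rg X$. So $E$ is a real scalar, which we call $-\nu$. The Ricci identity for $\zeta$ is
$$R^0(X,\bar Y)\zeta=\big(\nabla_{\bar Y}(S^2+\sigma S+\nu)\big)X.$$
Expanding both sides leaves $\bar Y\nu=\ag(S+\sigma)\zeta,Y\rg$. This proves \eqref{dz}.

For large real $t$ let $G=(t-S)^{-1}$, and let $F$ be the second factor in \eqref{char}. We have
\begin{align*}
X\log\det(t-S)&=-\ag GX,\zeta\rg,\\
X\ag G\zeta,\zeta\rg&=\ag G\zeta,\zeta\rg\ag GX,\zeta\rg-\ag G(S^2+\sigma S+\nu)X,\zeta\rg.
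\end{align*}
Since $G(S^2+\sigma S+\nu)=(t^2+\sigma t+\nu)G-(t+S+\sigma)$, it follows that $XF=F\ag GX,\zeta\rg$. Therefore $X\chi(t)=0$, and the real function $\chi(t)$ is constant.
\end{proof}

\section{Complete centroaffine hypersurfaces}

\subsection{Plane sections and geodesics}

\begin{defn}
A \emph{centroaffine hypersurface} is a complex $n$-manifold $N$ with a holomorphic map $Z:N\to\C^{n+1}\setminus\{0\}$ such that $\delta=[Z]:N\to\CP^n$ is a local biholomorphism. A \emph{plane section} is a connected component $C$ of $Z^{-1}(\Pi)$, where $\Pi$ is a two-dimensional linear subspace. It is a smooth curve, closed in $N$, on which $Z\wedge dZ$ is a nowhere vanishing $1$-form with values in the line $\Lambda^2\Pi$. We call $(N,Z)$ \emph{complete} if the flat metric $|Z\wedge dZ|^2$ is complete on every plane section.
\end{defn}

A quadric $\{u=1\}$, where $u$ is a quadratic form of rank at least two, is a centroaffine hypersurface. So is a \emph{cylinder} with axis $K$. Here $K\subset\C^{n+1}$ is a linear subspace of codimension two, $N=\C\times K$ and $Z(t,w)=y(t)+w$, where $y$ is an entire curve in a complement of $K$ and $y\wedge y'$ is a nonzero constant. The choice of complement is immaterial, since $w$ may be translated by a function of $t$.

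\begin{thm}\label{affine}
A simply connected complete centroaffine hypersurface of dimension $n\geq2$ is a cylinder, or a quadric $\{u=1\}$ with $u$ of rank at least three.
\end{thm}

For the rest of this section $(N,Z)$ is complete. As in real affine geometry \cite{NS}, the formula
$$X(Y(Z))=dZ(D_XY)-\beta(X,Y)Z$$
defines a torsion-free holomorphic connection $D$ and a symmetric form $\beta$. A holomorphic curve $\gamma(t)$ is a geodesic of $D$ exactly when $Z\wedge\dot Z$ is constant along it. In that case
$$\ddot Z=-QZ,\qquad Q(t)=\beta(\dot\gamma,\dot\gamma).$$
We call $\gamma$ \emph{straight} if $Q\equiv0$. The map $\delta\circ\gamma$ is injective for a nonconstant straight geodesic.

By completeness, each plane section is the quotient of $\C$ by a discrete group of translations, and the quotient map is a geodesic. The section is noncompact because $Z$ is nonconstant on it. So the group is trivial or infinite cyclic, and the section is $\C$ or $\C^*$. The geodesic $\gamma_v$ with initial velocity $v\in TN$ is thus defined on all of $\C$, and $\gamma_v(t)$ is holomorphic in $(v,t)$.

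\begin{lem}\label{curve}
Let $\gamma$ be a nonconstant geodesic with image $C$. Regard $\delta|_C$ as a map to a projective line.
\begin{itemize}
\item[(1)] If $\delta\circ\gamma$ is a M\"obius function of $t$, then $\gamma$ is straight. If it is a M\"obius function of $e^{at}$, then $Q$ is constant and $2\pi\so/a$ is not a period of $\gamma$.
\item[(2)] If $Q$ is not constant, then $\delta|_C$ takes all but at most two values infinitely often. Moreover there are $o,p\in C$ with $\delta(o)=\delta(p)$ and $Z(p)\neq\pm Z(o)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Write $Z=\phi(t)(e_0+h(t)e_1)$, where $h=t$ or $h=e^{at}$. Then $\phi^2h'$ is constant. In the first case $\phi$ is constant. In the second, $Z$ is a multiple of $e^{-at/2}e_0+e^{at/2}e_1$, which changes sign under $t\mapsto t+2\pi\so/a$.

(2) Suppose that $\delta|_C$ has no essential singularity at the punctures of $C$. Then it is a rational map, with critical points only at the punctures. By the Riemann-Hurwitz formula it is a M\"obius function of $t$ or of some $e^{at}$, contrary to (1). The first assertion now follows from Picard's theorem.

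Suppose the second assertion fails. If $\delta\gamma(t_0)=\delta\gamma(t_1)$, there is a holomorphic germ $h$ with $h(t_0)=t_1$ and $Z(\gamma(h(t)))=\pm Z(\gamma(t))$. Comparing $Z\wedge dZ$ on the two sides gives $h'=1$. So $t_1-t_0$ is a period of $\delta\circ\gamma$. Hence $\delta\circ\gamma$ is injective on the quotient of $\C$ by its periods. This quotient must be $\C$ or $\C^*$, and we again contradict (1).
\end{proof}

\subsection{Return times}
We call $p$ a \emph{return} of $o$ if $p\neq o$, $\delta(p)=\delta(o)$, and some geodesic joins $o$ to $p$.

Returns and periods persist under small perturbations. Let $0\neq v\in T_oN$ and $p=\gamma_v(t_0)$, with $\delta(p)=\delta(o)$. Let $\kappa:(N,o)\to(N,p)$ be the germ with $\delta\kappa=\delta$. For $v'\in T_{o'}N$ near $v$, the map $\delta\circ\gamma_{v'}$ is an immersion into a line through $\delta(o')$. The implicit function theorem gives a holomorphic function $t(v')$ near $v$ in $TN$ with
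\begin{equation}\label{persist}
t(v)=t_0,\qquad\gamma_{v'}(t(v'))=\kappa(o').
\end{equation}

Fix $o\in N$. For $v\in T_oN$ put $q(v)=(\pi/t_v)^2$ if $\gamma_v$ is nonconstant with period group $t_v\mathbb Z\neq0$. Put $q(v)=0$ otherwise. The expression $\sqrt q\cot(t\sqrt q)$ will mean $1/t$ when $q=0$.

We use Rad\'o's theorem \cite[\S15.1]{Ru}: a continuous function on a domain in $\C^n$ which is holomorphic outside its zero set is holomorphic.

\begin{lem}\label{rado}
The function $q$ is a quadratic form on $T_oN$. For each return $p$ of $o$ there is a linear form $\ell_p$ on $T_oN$ with the following property. The geodesic $\gamma_v$ passes through $p$ if and only if $b_p(v):=\ell_p(v)^2+q(v)\neq0$, and it does so at the times $t$ with
\begin{equation}\label{cot}
\sqrt{q(v)}\,\cot\big(t\sqrt{q(v)}\big)=\ell_p(v).
\end{equation}
One of these times satisfies
\begin{equation}\label{bound}
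|b_p(v)|\leq\frac{\pi^2}{4|t|^2}.
\end{equation}
\end{lem}
\begin{proof}
Fix a norm on $T_oN$. The exponential map is injective near $0$, so $|t_v||v|$ has a positive lower bound. In particular $q$ is continuous at $0$.

Let $v_j\to v\neq0$. Every finite limit point of the numbers $t_{v_j}$ is a nonzero period of $\gamma_v$. So $q(v_j)\to0$ if $q(v)=0$. If $q(v)\neq0$, then \eqref{persist} with $p=o$ gives periods $t(v_j)=k_jt_{v_j}$ tending to $t_v$. The integers $k_j$ are bounded. Any value $k$ which they take infinitely often makes $t_v/k$ a period of $\gamma_v$, so $k=\pm1$. Hence $q(v')=(\pi/t(v'))^2$ near $v$. By Rad\'o's theorem $q$ is entire. It is homogeneous of degree two, so it is a quadratic form.

Let $\Omega\subset T_oN$ be the set of $v$ for which $\gamma_v$ passes through $p$. By \eqref{persist} it is a nonempty open cone. Define $\ell$ on $\Omega$ as the left side of \eqref{cot}, where $\gamma_v(t)=p$. This time $t$ is unique modulo periods and is not itself a period. So $\ell$ is well defined and finite. It is holomorphic by \eqref{persist}, because $x\cot x$ is a meromorphic function of $x^2$. Put
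$$b=\ell^2+q=\frac{q}{\sin^2(t\sqrt q)},$$
which has no zero in $\Omega$. We can choose $t$ so that $x=t\sqrt q$ has $|\mathrm{Re}\,x|\leq\pi/2$. Then $|\sin x|\geq2|x|/\pi$, which gives \eqref{bound}.

If $v_j\in\Omega$ converges to a point outside $\Omega$, the corresponding times tend to infinity. So $b(v_j)\to0$, while $\ell^2=b-q$ stays bounded. Thus $b$ and $\ell b$, extended by zero, are continuous on $T_oN$. By Rad\'o's theorem and homogeneity they are polynomials of degrees two and three. Therefore $\ell$ is a rational function whose square $b-q$ is a quadratic form. It is a linear form, and $\Omega=\{b\neq0\}$.
\end{proof}

\begin{lem}\label{rich}
Suppose that $o$ has infinitely many returns. Then there is a linear form $m\neq0$ on $T_oN$ such that $q\in\C m^2$, $\ell_p\in\C m$ for every return $p$, and $\gamma_v$ is straight whenever $m(v)=0$.
\end{lem}
\begin{proof}
First assume only that $o$ has at least four returns. If $p\neq p'$ and $\ell_p(v)=\ell_{p'}(v)$, then $b_p(v)=0$, since otherwise $\gamma_v$ would reach $p$ and $p'$ at the same time. So the forms $\ell_p$ are distinct, and $\ell_{p'}-\ell_p$ divides the nonzero quadratic form $b_p$. Seen from any one $\ell_p$, the others therefore lie on at most two lines. As there are at least four of them, three are collinear. A form off that line would see these three on three different lines. So all $\ell_p$ lie on one affine line.

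Let $m$ be the direction of this line. If $m(v)=0$, then all $b_p(v)$ vanish. If $m(v)\neq0$, then the numbers $\ell_p(v)$ are distinct, and at most two of the $b_p(v)$ vanish. We have shown:
\begin{itemize}
\item[$(*)$] If a point has at least four returns, then a geodesic from it which misses three of them misses all of them.
\end{itemize}

Now let $v\neq0$ with $m(v)=0$, and let $C$ be the image of $\gamma_v$. Choose four returns of $o$, with germs $\kappa_1,\dots,\kappa_4$. For $o'\in C$ near $o$, the points $\kappa_i(o')$ are four returns of $o'$ by \eqref{persist}. They do not lie on the closed set $C$. By $(*)$, $C$ contains no return of $o'$. So $\delta|_C$ takes an open set of values exactly once. By Picard's theorem it extends to a rational map, which has degree one.

If $C$ were $\C^*$, then $\delta\circ\gamma_v$ would be a M\"obius function of $e^{2\pi\so t/t_v}$, which Lemma \ref{curve}(1) excludes. So $C=\C$ and $\gamma_v$ is straight. In particular $q(v)=0$, and $\ell_p(v)^2=b_p(v)-q(v)=0$. Thus $\ell_p\in\C m$.

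Finally, take distinct returns $p_j$ and any $v\in T_oN$. A compact set contains only finitely many $p_j$, so $b_{p_j}(v)\to0$ by \eqref{bound}. Hence $q=-\lim\ell_{p_j}^2\in\C m^2$.
\end{proof}

\subsection{The classification}

\begin{lem}\label{cyl}
If $Q$ is nonconstant along some geodesic, then $dZ_0\wedge dZ_1=0$ on $N$ in suitable linear coordinates on $\C^{n+1}$.
\end{lem}
\begin{proof}
The holomorphic function $v\mapsto\dot Q(0)$ on $TN$ is not identically zero. So $Q$ is nonconstant along $\gamma_v$ for a dense set of $v$. By Lemma \ref{curve}(2), the points with infinitely many returns are dense in $N$. The same lemma gives a point $o$ and a return $p$ with $Z(p)\neq\pm Z(o)$. Let $\kappa$ and $t(v')$ be as in \eqref{persist}.

\smallskip
\emph{Step 1. A foliation by affine subspaces.}
Over a point with infinitely many returns, \eqref{cot} and Lemma \ref{rich} show that $t(v')m(v')$ is locally constant. So $1/t$ is linear on that fiber of $TN$. By density, $1/t$ is the restriction of a nowhere vanishing holomorphic $1$-form $\eta$ defined near $o$. For every $o'$ near $o$ and $v\in T_{o'}N$ we then have
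\begin{equation}\label{eta}
\gamma_v(1/\eta(v))=\kappa(o')\ \text{ if }\eta(v)\neq0,\qquad\gamma_v\text{ is straight if }\eta(v)=0.
\end{equation}
The first statement follows by analytic continuation, and the second from Lemma \ref{rich} by continuity.

A straight geodesic contains no return of any of its points. So $\ker\eta$ is exactly the set of straight directions. For each $o'$, the map $Z$ takes $\exp_{o'}(\ker\eta)$ onto an affine subspace of dimension $n-1$. All lines in this subspace give straight geodesics. Hence $\ker\eta$ is integrable, and $Z$ maps its leaves into affine subspaces of dimension $n-1$.

The same argument applies near $p$. By \eqref{eta}, a line through $\delta(o')$ is tangent to $d\delta(\ker\eta)$ exactly when no plane section over it joins $o'$ to $\kappa(o')$. This condition is symmetric in $o'$ and $\kappa(o')$. So $\kappa$ maps the foliation near $o$ to the foliation near $p$.

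\smallskip
\emph{Step 2. Comparison of the two sheets.}
Let $U$ be a small conical neighborhood of $Z(o)$. The images of the germs $(N,o)$ and $(N,p)$ are given by $u=1$ and $\tilde u=1$, where $u,\tilde u$ are holomorphic on $U$, nowhere zero, and homogeneous of degree two. Since $Z(p)\neq\pm Z(o)$, we may assume that $u-\tilde u$ has no zero.

Let $r$ be a parameter for the leaves, regarded as a function on $U$ that is homogeneous of degree zero. The linear span of the leaf $r$ is the kernel of a nonzero linear form $\alpha=\alpha_r$, which we choose to depend holomorphically on $r$. Primes will denote derivatives in $r$. By Step 1, the restrictions of $u$ and $\tilde u$ to $\ker\alpha_r$ are squares $\mu^2$ and $\tilde\mu^2$ of linear forms. Differentiating $\alpha_{r(x)}(x)=0$ shows that $\alpha'(x)\neq0$ and
$$dr(\xi)=-\frac{\alpha(\xi)}{\alpha'(x)}.$$

For $x\in U$ and $\alpha(\xi)\neq0$, consider the geodesic with $Z\wedge\dot Z=x\wedge\xi$ that starts over $[x]$ on the first sheet. Its initial velocity is linear in $\xi$, and lies in $\ker\eta$ exactly when $\alpha(\xi)=0$. By \eqref{eta} it reaches the point over $[x]$ on the second sheet at a time of the form
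$$t(x,\xi)=\frac{k(x)}{\alpha'(x)\,\alpha(\xi)},$$
where $k$ is holomorphic and nowhere zero.

Replace $x$ by $x+\varepsilon\xi$. This leaves $x\wedge\xi$ unchanged. For $Z=(x+\varepsilon\xi)/\sqrt u$ we have $Z\wedge dZ=(x\wedge\xi)\,d\varepsilon/u$. So the two endpoints move along the same geodesic at the rates $1/u$ and $1/\tilde u$. The derivative of $\alpha'(x)\alpha(\xi)$ in $\varepsilon$ is $-\alpha''(x)\alpha(\xi)^2/\alpha'(x)$. Therefore
$$\frac1{\tilde u}-\frac1u=\frac{dk(\xi)}{\alpha'(x)\alpha(\xi)}+\frac{k\,\alpha''(x)}{\alpha'(x)^3}.$$
The left side does not depend on $\xi$. So $dk$ is a multiple of $dr$, that is, $k=k(r)$. For each fixed $r$ we obtain an identity of rational functions on $\ker\alpha_r$:
$$\frac1{\tilde\mu^2}-\frac1{\mu^2}=\frac{k\alpha''-k'\alpha'}{(\alpha')^3}.$$

The right side has poles along at most one hyperplane, so $\mu$ and $\tilde\mu$ are proportional. The left side is then a nonzero multiple of $1/\mu^2$. By unique factorization, both $\mu$ and $k\alpha''-k'\alpha'$ are multiples of $\alpha'$ on $\ker\alpha$. Thus $\alpha''$ lies in the span of the independent forms $\alpha,\alpha'$, and this span does not depend on $r$. Let $Z_0,Z_1$ be a basis of it. On the leaf $r$ we have $\alpha=0$ and $\mu^2=1$, so $\alpha'$ is constant there. Hence $Z_0$ and $Z_1$ are constant on each leaf. So $dZ_0\wedge dZ_1$ vanishes near $o$, and therefore on $N$.
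\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
We use a theorem of Hicks \cite{Hi}: a connection-preserving local diffeomorphism between connected manifolds with affine connections is a covering map if its source is geodesically complete.

Suppose first that $Q$ is constant along every geodesic. Write a germ of the hypersurface as $u=1$, with $u$ homogeneous of degree two. Solving $\ddot Z=-QZ$ gives
$$u\big(aZ(0)+b\dot Z(0)\big)=a^2+Qb^2.$$
So $u$ is a polynomial of degree at most two on each line, and its third derivatives vanish. Hence $u$ is a quadratic form, and $u(Z)=1$ on all of $N$. If $u$ has rank $k\geq3$, the quadric $\{u=1\}$ is homotopy equivalent to $S^{k-1}$ and is simply connected. By Hicks' theorem, $Z$ is an isomorphism onto it. If $k\leq2$, then $dZ_0\wedge dZ_1=0$ in suitable coordinates.

By Lemma \ref{cyl}, it remains to treat the case $dZ_0\wedge dZ_1=0$. As $N$ is simply connected, $Z_0dZ_1-Z_1dZ_0=dt$ for a holomorphic function $t$. Since $\delta$ is a local biholomorphism, the form
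$$\sum_i(-1)^iZ_i\,dZ_0\wedge\dots\wedge\widehat{dZ_i}\wedge\dots\wedge dZ_n=dt\wedge dZ_2\wedge\dots\wedge dZ_n$$
has no zero. So $\Phi=(t,Z_2,\dots,Z_n):N\to\C^n$ is a local biholomorphism.

The function $t$ is affine along geodesics. Choose a geodesic $\gamma$ with $t\circ\gamma=\mathrm{id}$, and put $y_i=Z_i\circ\gamma$ for $i=0,1$. These are entire functions with $y_0y_1'-y_1y_0'=1$. Since $dZ_i\wedge dt=0$ for $i=0,1$, we have $Z_i=y_i(t)$ near $\gamma(0)$, and hence on $N$. Thus $Z$ is the composition of $\Phi$ with the defining map of a cylinder. By Hicks' theorem, $\Phi$ is an isomorphism.
\end{proof}

\section{LCK metrics with constant holomorphic sectional curvature}

We return to the notation of Section 2. The case of a nonzero constant needs no global assumption.

\begin{prop}\label{nonzero}
An LCK metric with constant holomorphic sectional curvature $c\neq0$ is K\"ahler.
\end{prop}
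\begin{proof}
Define $V$ by $Xf=\ag X,V\rg$. Since $ce^f=\lambda-2\sigma$, we have $\zeta=-\frac c2e^fV$. By \eqref{dz} and Lemma \ref{red},
$$\nabla_{\bar Y}V=-\ag V,Y\rg V,\qquad\nabla_XV=FX,\qquad F=4P-ce^f=4(S+\sigma)-\lambda.$$
The Ricci identity and \eqref{dS} give
$$R^0(X,\bar Y)V=-\ag FX,Y\rg V-\ag V,Y\rg FX-4\ag X,Y\rg\zeta-4\ag\zeta,Y\rg X.$$
Take $X\perp Y$ and pair with $Y$. By \eqref{BK} the left side becomes $2\ag PX,Y\rg\ag V,Y\rg$, while the right side becomes $-8\ag PX,Y\rg\ag V,Y\rg$. So every $Y$ with $\ag V,Y\rg\neq0$ is an eigenvector of $P$.

Hence $P$ and $S$ are scalar on the open set $\{V\neq0\}$. There $\nabla_XS$ is scalar, and has rank at most one by \eqref{dS}. So it vanishes, which gives $\zeta=0$ and $V=0$. This open set is therefore empty, and $f$ is constant.
\end{proof}

\begin{prop}\label{zero}
Let $(M,\om)$ be a complete LCK manifold with $H=0$. Then $f$ is plurisubharmonic, and there is a map $Z$ which makes $\wM$ a complete centroaffine hypersurface such that one of the following holds:
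\begin{itemize}
\item[(a)] $\om=\om_Z$;
\item[(b)] $Z_0$ has no zero, and the metric is $|Z_0|^4\sum_{i=1}^n|d(Z_i/Z_0)|^2$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{red}, $\sigma$ is constant and $f_{i\bj}=4P_{i\bj}$. By \eqref{dS}, $P$ is parallel. So $\om_0$ splits locally along the eigenspaces of $P$, and by \eqref{BK} the factor with eigenvalue $\mu$ has constant holomorphic sectional curvature $4\mu$. For unit eigenvectors $X,Y$ with distinct eigenvalues $\mu,\mu'$, we get
$$0=R^0(X,\bar X,Y,\bar Y)=\mu+\mu'.$$
Thus either $P$ is scalar or it has a negative eigenvalue. Since $\wM$ is simply connected, there is a holomorphic local isometry $\delta$ from $(\wM,\om_0)$ to the corresponding product of simply connected space forms.

Let $L$ be a complete totally geodesic complex curve in the factor with eigenvalue $\mu$, placed at any point of the other factor if there is one. Let $C$ be a component of $\delta^{-1}(L)$. The Ricci form of $\om_0|_C$ is $4\mu\om_0|_C=\so\pa\bap f|_C$, so $\om|_C$ is flat. It is also complete, because $C$ is closed in $\wM$. Hence $C$ is covered by $\C$. If $\mu<0$, then $L$ is a disc and we contradict Liouville's theorem. Therefore $P=\mu g$ with $\mu\geq0$, and $f$ is plurisubharmonic.

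If $\mu>0$, add a constant to $f$ so that $4\mu=2$. Then $\om_0=\so\pa\bap\log|Z|^2$ for any local holomorphic lift $Z$ of $\delta:\wM\to\CP^n$, and $f-2\log|Z|^2$ is pluriharmonic. So there are local lifts with $e^f=|Z|^4$. They are unique up to constants of modulus one, and hence there is a global one. This is (a).

If $\mu=0$, then $\delta$ takes values in $\C^n$ and $f$ is pluriharmonic. Write $e^f=|Z_0|^4$ with $Z_0$ holomorphic, and put $Z=Z_0\cdot(1,\delta)$. This is (b).

In case (b) the metric equals $\sum_i|Z_0dZ_i-Z_idZ_0|^2$. So in both cases its restriction to a plane section is a positive constant multiple of $|Z\wedge dZ|^2$. Plane sections are closed, and therefore $(\wM,Z)$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\om$ is not K\"ahler. Then $c=0$ by Proposition \ref{nonzero}. Apply Proposition \ref{zero} and Theorem \ref{affine}.

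In case (a) we may change coordinates on $\C^{n+1}$ by a unitary map. For a cylinder, we move the axis to $\{Z_0=Z_1=0\}$ and rescale $t$ to get (I). For a quadric, Takagi's factorization puts $u$ in the form (II).

In case (b) the hypersurface misses the hyperplane $\{Z_0=0\}$. A quadratic form of rank at least three vanishes identically on no hyperplane, so the quadrics are excluded. We thus have a cylinder, and its axis lies in $\{Z_0=0\}$. After a unitary change of $Z_1,\dots,Z_n$, the axis is $\{Z_0=Z_1=0\}$, and $Z=(y_0(t),y_1(t),Z_2,\dots,Z_n)$ with $y_0y_1'-y_1y_0'=1$. Write $y_0^2=e^\psi$ and $w=(Z_2,\dots,Z_n)/y_0$. Since $d(y_1/y_0)=dt/y_0^2$, the metric is $|dt|^2+|e^\psi|^2|dw|^2$. It is not K\"ahler, so $\psi$ is nonconstant.

The converse is proved in Examples \ref{ex12} and \ref{ex3} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finvol}]
By Proposition \ref{nonzero} we may assume that $H=0$. The Chern connection is metric, so its geodesic flow on the unit tangent bundle $SM$ is complete. If $T$ is its torsion, the divergence of the flow with respect to the Liouville measure is $\tr_{\mathbb R}T(X,\cdot)=(n-1)\theta(X)$ at $X\in SM$. Let $\gamma_X$ be a lift to $\wM$ of the geodesic with initial velocity $X$. For every $r>0$, the change of variables formula gives
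\begin{equation}\label{jac}
\mathrm{vol}(SM)=\int_{SM}\exp\Big((n-1)\big(f(\gamma_X(r))-f(\gamma_X(0))\big)\Big)\,dX.
\end{equation}

The plane sections of Proposition \ref{zero} are totally geodesic for $\nabla$, and hence for the Chern connection $\nabla+\pa f\otimes\mathrm{Id}$. So $\gamma_X$ extends to a holomorphic isometric immersion of $\C$, whose rays are the geodesics $\gamma_{zX}$, $|z|=1$. The function $f\circ\gamma_X$ is subharmonic. Since $e^x\geq1+x$, the mean of the integrand of \eqref{jac} over the circle $\{zX\}$ is at least $1$. Equality holds only if the exponent vanishes on this circle. As the volume is finite, equality holds for all $X$ and $r$. Thus $f$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surf}]
Let $\rho^{(1)},\dots,\rho^{(4)}$ be the Chern-Ricci forms, $s,\hat s$ the two scalar curvatures, and $\tau=T^k_{ik}dz^i$ the torsion form, with the conventions of \cite{CCN}. On any Hermitian surface one has the pointwise identities (see \cite[\S2 and Proposition 3.2]{CCN})
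$$\rho^{(4)}=\overline{\rho^{(3)}}=\rho^{(1)}-\so\,\bap\tau,\qquad\rho^{(1)}+\rho^{(2)}-\rho^{(3)}-\rho^{(4)}=(s-\hat s)\om.$$
If $H=0$, the four Ricci forms add up to zero and $\hat s=-s$. Hence
\begin{equation}\label{som}
s\om=-\rho^{(3)}-\rho^{(4)}.
\end{equation}

For a local holomorphic vector field $Y$, the tensor $A_{ik}=R(\pa_i,\bar Y,\pa_k,\bar Y)$ is skew-symmetric, because $H=0$. Let $\nabla'$ be the $(1,0)$ part of the Chern connection. The second Bianchi identity gives
$$\nabla'_pA_{ik}-\nabla'_iA_{pk}=-T^q_{pi}A_{qk}.$$
Taking $k=p\neq i$ we find $\nabla'A=-\tau\otimes A$. The Chern curvature has no $(2,0)$ part, so $\pa\tau\otimes A=0$.

On the set $\{\pa\tau\neq0\}$ we thus have $R_{i\bj k\bl}+R_{i\bl k\bj}=0$, and so $\rho^{(3)}=\rho^{(4)}=-\rho^{(1)}$ is closed. In the interior of $\{\pa\tau=0\}$, the forms $\rho^{(3)}$ and $\rho^{(4)}$ are closed as well. By \eqref{som} and continuity, $d(s\om)=0$ everywhere.

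On a surface $d\om=\theta\wedge\om$ for a unique $1$-form $\theta$, so $ds=-s\theta$. Since $s\not\equiv0$, it follows that $s$ has no zero, and $|s|\om$ is K\"ahler. The metric $\om$ is not Chern flat, and hence not K\"ahler. Theorem \ref{main} finishes the proof.
\end{proof}

\begin{exam}\label{ex12}
The metric \eqref{omZ} is $e^f\om_0$, where $\om_0$ is the pullback of the Fubini-Study metric and $f=2\log|Z|^2$. As in \cite[Example 3.9]{CCN}, formula \eqref{conf} gives
$$R_{i\bj k\bl}=e^f(g_{i\bl}g_{k\bj}-g_{i\bj}g_{k\bl}).$$
So $H=0$, the curvature vanishes nowhere, and the metric is not K\"ahler. It remains to check completeness.

For (I), put $y=(y_0,y_1)$. Along a path of unit speed we have $|\dot t|\leq1$ and $|y\otimes\dot w-\dot t\,y'\otimes w|\leq1$. On a bounded time interval $t$ stays in a compact set, where $1/|y|$ and $|y'|$ are bounded. Hence $|\dot w|\leq C(1+|w|)$, and $w$ stays bounded.

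For (II), let $B$ be the symmetric bilinear form defining the quadric. A tangent vector $v$ at $Z$ satisfies $B(Z,v)=0$, while $B(Z,Z)=1$. So $v$ is the contraction of $Z\wedge v$ with $B(Z,\cdot)$, and $|v|\leq C|Z||Z\wedge v|$. Thus the proper function $\log|Z|$ is Lipschitz, and the metric is complete.
\end{exam}

\begin{exam}\label{ex3}
The metric (III) is $|e^\psi|^2$ times the flat K\"ahler metric $|e^{-\psi}dt|^2+|dw|^2$. It is Chern flat by \eqref{conf}, and it is not K\"ahler because $\psi$ is nonconstant. Along a path of finite length $t$ stays bounded, and then so does $w$. Hence the metric is complete.
\end{exam}

\section{Pointwise constant holomorphic sectional curvature}

We use two results of Bryant \cite{Br}: every compact Bochner-K\"ahler manifold is locally symmetric, and every weighted projective space carries a Bochner-K\"ahler orbifold metric. The first is used in a similar way in \cite{CL}. When the Lee form is not exact, we argue directly with the polynomial \eqref{char}.

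\begin{prop}\label{gck}
A compact LCK manifold with pointwise constant holomorphic sectional curvature has exact Lee form.
\end{prop}
\begin{proof}
Otherwise some deck transformation $\phi$ satisfies $f\circ\phi=f+b$ with $b\neq0$. Then $\phi^*\om_0=e^{-b}\om_0$. Under $\phi^*$, the endomorphism $S$ and the functions $\sigma$ and $ce^f$ are multiplied by $e^b$, while $\nu$ and the vector field $\zeta$ are multiplied by $e^{2b}$. Since $\lambda$ and the coefficients of $\chi$ are constant, we get $\lambda=e^b\lambda$ and $\chi(e^bt)=e^{(n+2)b}\chi(t)$. Therefore
$$\lambda=0,\qquad\chi(t)=t^{n+2}.$$

Let $\xi$ be the largest eigenvalue of $S$ at a point. For $t>\xi$ the operator $t-S$ is positive, and \eqref{char} gives
$$t^{n+2}\leq\det(t-S)(t^2+\sigma t+\nu).$$
Letting $t\downarrow\xi$ shows that $\xi\leq0$. So $S\leq0$ and $c=-2\sigma e^{-f}\geq0$.

Let $h_k$ be the $k$-th complete symmetric function of the eigenvalues of $-S$. Then $0\leq h_k\leq|\sigma|^k$. At $t=\infty$ we have the expansion
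$$\frac{t^{n+2}}{\det(t-S)}=t^2-h_1t+h_2-h_3t^{-1}+\cdots.$$
Comparison with \eqref{char} gives $\nu=h_2\geq0$ and $\ag\zeta,\zeta\rg=h_3\leq|\sigma|^3$. By \eqref{dz}, $-\Delta\sigma=\tr S^2+\sigma^2+n\nu\geq\sigma^2$. Where $\sigma<0$, these estimates and \eqref{ddf2} give
$$\Delta\log|\sigma|=\frac{-\Delta\sigma}{|\sigma|}-\frac{\ag\zeta,\zeta\rg}{\sigma^2}\geq0,\qquad\Delta f=4(n+1)\sigma<0.$$
So $\Delta\log c>0$ on $\{c>0\}$. The function $c$ is defined on $M$ and attains its maximum. Hence $c\equiv0$.

It follows that $\sigma=0$, $S=0$ and $\pa\bap f=0$. By Stokes' theorem,
$$0=\int_M\so\pa\bap\om^{n-1}=(n-1)^2\int_M\so\,\pa f\wedge\bap f\wedge\om^{n-1}.$$
So $f$ is constant, which contradicts $b\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur}]
By Proposition \ref{gck}, $f$ and $\om_0$ descend to $M$. The compact Bochner-K\"ahler manifold $(M,\om_0)$ is locally symmetric, so $\sigma$ is constant. By \eqref{ddf2}, $\Delta f=4(n+1)\sigma-n\lambda$ is constant. Since $M$ is compact, $f$ is constant and $\om$ is K\"ahler. Then $c=e^{-f}(\lambda-2\sigma)$ is constant too.
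\end{proof}

The last example proves Proposition \ref{orb}.

\begin{exam}\label{exorb}
Let $\om_0$ be a Bochner-K\"ahler metric on $\mathbb P(1,\dots,1,2)$, with Ricci form $\rho_0$. The second Betti number is one. By the $\pa\bap$-lemma there are a constant $\lambda$ and a smooth real function $f$ with
$$\so\pa\bap f=\frac4{n+2}\,\rho_0-\lambda\om_0.$$
This is \eqref{ddf2}. By Lemma \ref{red}, the metric $e^f\om_0$ has pointwise constant holomorphic sectional curvature $c=e^{-f}(\lambda-2\sigma)$.

Suppose that $c$ is constant. Then $\sigma$ is constant: this is clear if $c=0$, and follows from Proposition \ref{nonzero} if $c\neq0$. By \eqref{dS} and \eqref{BK}, $\om_0$ is then locally symmetric. A compact locally symmetric orbifold is covered by a symmetric space. This is impossible, since $\mathbb P(1,\dots,1,2)$ has trivial orbifold fundamental group and a point with nontrivial isotropy. So $c$ is not constant.
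\end{exam}

\end{document}
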